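\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\qed{\hfill\mbox{\rule{0.5em}{0.5em}}}
\def\proof{\noindent{\it Proof.\ }}
\newcommand{\me}{{\mathbb E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Random Collapse of the Simplex Gets Stuck}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The simplex on $n$ vertices is dismantled by elementary collapses. At each step one of the removable top-dimensional faces is drawn uniformly at random and deleted together with a random free ridge. We show that, with probability tending to one, the process gets stuck in dimension $n-4$, the first dimension where this is possible, with almost all faces of that dimension still in place. The same holds when the faces are drawn with weights between $1$ and $n^{\varepsilon}$ that depend on their numbers of free ridges. For these sampling rules, this answers the question of Lofano and Newman on the typical outcome of collapsing a simplex at random.
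\end{abstract}

\section{The collapsing process}\label{model}

Let a simplicial complex have dimension $d\geq 1$. Its faces of dimension $d$ and $d-1$ will be called top faces and ridges. A ridge is \emph{free} if it lies in exactly one top face, and a top face is \emph{removable} if it has a free ridge. Deleting the two is an elementary collapse, which preserves the homotopy type. A simplex can be reduced to a point by such moves. Our subject is whether this still happens when the moves are made at random.

Fix weights $\omega(1),\dots,\omega(n)\geq 1$ and start with the simplex on $[n]:=\{1,\dots,n\}$. At each step draw a removable top face, with probability proportional to $\omega(j)$ for a face with $j$ free ridges. Choose one of these ridges uniformly and perform the collapse. When no top face is left, the process continues one dimension lower. It is \emph{stuck in dimension $d$} if faces of dimension $d\geq1$ remain and none of them is removable. The basic case is the \emph{uniform rule} $\omega\equiv1$. The weights $\omega(j)=j$ amount to drawing the free ridge uniformly, as in the random discrete Morse algorithm of Benedetti and Lutz \cite{BL}, which is used for recognising spheres \cite{JLLT}.

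That the process can get stuck was shown in \cite{BLdunce} for $n=8$. Lofano and Newman \cite{LN} proved that for $n\geq 8$ the possible dimensions are exactly $2,\dots,n-4$. Experiments with the Benedetti--Lutz algorithm suggest that failure eventually becomes typical: all $10^9$ runs succeeded for $n=8$, whereas $46$ out of $50$ failed for $n=26$ \cite{JLLT,LN}. The behaviour of a random collapsing procedure for large $n$ was left open in \cite[Section 4]{LN}. Failure has been proved for iterated barycentric subdivisions of a fixed complex of dimension at least three \cite{ABL}, but we know of no such result for the simplex.

We settle the problem for the uniform rule and, more generally, for all weights with
\begin{equation}\label{weights}
1\leq \omega(j)\leq K:=n^{\varepsilon},\qquad j=1,\dots,n,
\end{equation}
where $\varepsilon>0$ is a small absolute constant. Theorem \ref{main} says that, with probability tending to one, the process is stuck in dimension $n-4$, having lost at most $n^{2.4}$ of the ${n\choose 3}$ faces of that dimension. Theorem \ref{critical} adds that deleting $n^{0.01}$ of the remaining top faces at random does not restart it. Condition (\ref{weights}) covers $\omega(j)=j^{\alpha}$ for $0\leq\alpha\leq\varepsilon$, and the truncated Benedetti--Lutz weights $\min(j,n^\varepsilon)$. It does not cover $\omega(j)=j$, for which the question remains open. Also, our constants are far too large to say anything about the sizes reached in experiments.

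By taking complements, the problem becomes one of bootstrap percolation on triples, where a triple is added once it is the only missing face of a tetrahedron. For independent initial triples, Lubetzky and Peled \cite{LP} found the threshold density, which has order $n^{-1/2}$. Our initial set has density about $3/n$, but density alone decides nothing: the triples through a fixed vertex are equally many, and they generate all the others. The work lies in handling the dependence. The initial triples are produced by closing paths of length two in a growing graph (a different process of this kind appears in \cite{KPS}). We show that the uncontrolled phase of the growth ends quickly, and then rule out percolation by counting small configurations.

\medskip
{\it Notation:} `whp' means with probability tending to $1$ as $n\to\infty$, uniformly over the weights (\ref{weights}). We write $a\lesssim b$ if $a\leq (K\log n)^C\,b$ for large $n$, where $C$ is an absolute constant. Finitely many such constants occur, and $\varepsilon$ is chosen last, so that each factor $(K\log n)^C$ is eventually at most $n^{0.001}$. Pairs and triples are written $uv$ and $uvw$.

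\section{A growing graph}\label{graph}

As in \cite{LN}, we pass to the Alexander dual and record the family $Y$ of complements of the deleted faces. In dimension $n-1-j$, the top faces are the complements of the $j$-sets $S\notin Y$. The ridge complementary to $S\cup\{x\}$ is free precisely when all $j$-subsets of $S\cup\{x\}$ other than $S$ belong to $Y$. The collapse then adds $S$ and $S\cup\{x\}$ to $Y$.

For $j=0$ this adds the empty set and one vertex. For $j=1$ the other vertices are added one by one, each with an edge to a uniformly chosen earlier vertex. The result is a random recursive tree $G_0$. If $d_i$ is the depth of its $i$th vertex, then $\me[2^{d_i}]=i$ by induction. Hence whp $G_0$ has diameter at most $6\log_2 n$, and we condition on such a tree from now on.

For $j=2$, a missing edge $e=uv$ is removable if $u$ and $v$ have a common neighbour. It enters $Y$ together with a triangle $\tau_e=uvx$, where $x$ is uniform among the current common neighbours. We call $e$ the \emph{pivot} of $\tau_e$ and $x$ the \emph{apex}. This stage ends with the complete graph and the set of triangles
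$$W:=\{\tau_e:\ e\notin G_0\}.$$

For $j=3$, a triple can be added whenever the other three faces of some tetrahedron containing it are present. Whatever the order, this stage ends with the smallest set $\overline W\supseteq W$ closed under this rule. Thus the number of $(n-4)$-faces that survive is
\begin{equation}\label{survive}
{n\choose 3}-|\overline W|.
\end{equation}

We run the stage $j=2$ in continuous time, as a graph process $(G_t)$ with natural filtration $({\cal F}_t)$. Each missing edge has an independent standard exponential budget. While its ends have $i\geq1$ common neighbours, the budget is spent at rate $\omega(i)$, and the edge appears when the budget is exhausted. The rates do not involve the apexes. So, given the whole graph process, \emph{the apexes are independent}, each uniform among the common neighbours at the time when the pivot appears.

Call two distinct vertices \emph{near} at time $t$ if their distance in $G_t$ is at most $2$. At a stopping time $\sigma$, the unspent budgets $E_e$ are independent standard exponential variables, independent of ${\cal F}_\sigma$. For $e\in G_\sigma$ we let $E_e$ be a further independent exponential variable. By (\ref{weights}), for $t\geq\sigma$,
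\begin{eqnarray}
\label{upper}
e \text{ is near at time } t \text{ and } E_e\leq s&\Longrightarrow& e\in G_{t+s},\\
\label{lower}
e\in G_{\sigma+s}\setminus G_\sigma&\Longrightarrow& E_e\leq Ks.
\end{eqnarray}

\section{Two spreading estimates}

A large set in which most pairs are near quickly makes all pairs near.

\begin{lemma}\label{sweep}
Let $\sigma$ be a stopping time and $X$ an ${\cal F}_\sigma$-measurable set of $M\geq\sqrt n$ vertices. Suppose that at time $\sigma$ each vertex of $X$ is near to at least $0.9M$ vertices of $X$. Then, given ${\cal F}_\sigma$, whp all pairs in $[n]$ are near after a further time $\lesssim M^{-1/2}$.
\end{lemma}

\proof
Put $s=M^{-1/2}\log n$ and $J=\lceil 4/s\rceil=o(M)$. For $S\subseteq X$ let $N(S)$ be the set of vertices of $X\setminus S$ having a neighbour in $S$ at time $\sigma+s$. If $|S|=j\leq J$, at least $0.79M$ vertices of $X\setminus S$ are near to at least $j/2$ vertices of $S$ at time $\sigma$. By (\ref{upper}), $|N(S)|$ dominates a binomial variable with mean at least $0.79M(1-e^{-sj/2})$. This mean is at least $0.13Msj$, and at least $0.68M$ when $j=J$. Since $Ms\geq n^{1/4}$, Chernoff's inequality and the union bound give that whp, for all $S\subseteq X$,
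\begin{equation}\label{expansion}
|N(S)|\geq 0.1Ms|S| \ \text{ if } |S|\leq J,\qquad |N(S)|\geq 0.6M\ \text{ if } |S|=J.
\end{equation}

Assume (\ref{expansion}) and consider times after $\sigma+s$. A vertex with exactly $j$ neighbours in $X$, where $1\leq j<J$, gains another one at rate at least $0.05Msj$. The time it takes to pass from one neighbour to $J$ is therefore dominated by the maximum of $J-1$ independent exponential variables of rate $0.05Ms$. This exceeds $s$ with probability at most $n\exp(-0.05\log^2n)$.

Once a vertex $v$ has $J$ neighbours in $X$, any neighbour of $v$ in $G_0$ that has none gains one at rate at least $J-1\geq 3/s$. This takes longer than $s\log n$ with probability at most $n^{-3}$. Start from a vertex of $X$, which has a neighbour in $X$ by (\ref{expansion}), and proceed along $G_0$. We find that whp every vertex has at least $J$ neighbours in $X$ after time $O(s\log^2n)$.

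By (\ref{expansion}), every vertex is then near to at least $0.6M-1$ vertices of $X$. For any $u\neq v$, at least $0.1M$ vertices are thus near to both. After a further time $s$, each of these is a common neighbour with probability at least $s^2/4$, and (\ref{upper}) bounds these events from below by independent ones. So $u$ and $v$ fail to be near with probability at most $\exp(-\log^2 n/40)$.
\qed

\medskip
We now choose a moment when the graph is still thin, yet all pairs are about to become near. Set
$$D:=n^{0.65},\qquad p:=n^{-0.34},$$
and call a vertex a \emph{hub} if its degree exceeds $D$. From here on, $\sigma$ is the first time when there are at least $h:=\lceil n^{0.55}\rceil$ hubs, and
$$B:=G_\sigma .$$
The graph $B$ has at most $h+1$ hubs.

\begin{lemma}\label{base}
Whp the maximum degree of $B$ is $\lesssim n^{0.675}$, and all pairs are near at time $\sigma+p$.
\end{lemma}

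\proof
Let $\sigma_0\leq\sigma$ be the first time when some degree is at least $D/2$. Lemma \ref{sweep} applies to the neighbourhood of such a vertex, so whp all pairs are near after a further time $\lesssim n^{-0.325}$. By (\ref{upper}), after another $n^{-0.325}$ units of time whp all vertices are hubs. Hence $\sigma-\sigma_0\lesssim n^{-0.325}$.

By (\ref{lower}), applied at $\sigma_0$, the graph $B\setminus G_{\sigma_0}$ is whp contained in a binomial random graph with edge probability $\lesssim n^{-0.325}$. Its degrees are therefore $\lesssim n^{0.675}$ and its codegrees are $\lesssim n^{0.35}$. The degrees in $G_{\sigma_0}$ are at most $D/2+1$, and the first assertion follows.

Each hub has at least $D/3$ neighbours in $B\setminus G_{\sigma_0}$, and these are pairwise near. The $h$ hubs supply at least $hD^2/19\geq n^{1.85}/19$ near pairs, counted with multiplicity, while the pairwise overlaps total $\lesssim h^2n^{0.7}\lesssim n^{1.8}$. By Bonferroni's inequality, the graph $\Gamma$ of pairs near at time $\sigma$ has average degree at least $\rho n$, where $\rho=n^{-0.15}/10$.

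Next we use dependent random choice (see \cite{FS}). Call a pair \emph{poor} if it has fewer than $10^{-4}\rho^2n$ common neighbours in $\Gamma$. Let $U$ be the $\Gamma$-neighbourhood of a uniformly chosen vertex, and let $Q$ be the number of ordered poor pairs in $U$. Averaging over this choice gives
$$\me\left[|U|^2-5000\,Q\right]\geq \rho^2n^2/2 .$$
So for some choice $|U|\geq\rho n/2$ and $Q\leq 2\cdot10^{-4}|U|^2$. Discard the vertices with more than $0.02|U|$ poor partners in $U$. This leaves a set $X$ of size at least $0.99|U|$, in which each vertex has at most $0.03|X|$ poor partners.

A pair that is not poor has at least $10^{-6}n^{0.7}$ common neighbours in $\Gamma$. Since $n^{0.7}p^2=n^{0.02}$, it follows from (\ref{upper}) that whp all such pairs are near at time $\sigma+p/2$. Now Lemma \ref{sweep} applies to $X$, and the time it needs is $\lesssim n^{-0.425}$, hence less than $p/2$.
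\qed

\section{Counting patterns}

Condition on ${\cal F}_\sigma$, assuming the degree bound of Lemma \ref{base}, and let $E_e$ be the budgets at time $\sigma$. An edge is \emph{early} if it belongs to $G_{\sigma+3Kp}$, and \emph{late} otherwise. A \emph{late triangle} is a member of $W$ with a late pivot. Define the level of an edge by
$$r(e):=p\ \text{ for } e\in B,\qquad r(e):=\min\{1,\max\{p,E_e\}\}\ \text{ for } e\notin B.$$
By (\ref{lower}), early edges have $r(e)\lesssim p$. Integration gives
\begin{equation}\label{level}
\me[\,p/r(e)\,|\,{\cal F}_\sigma]\lesssim p\qquad\text{for } e\notin B.
\end{equation}

Let $\cal E$ be the event that all pairs are near at time $\sigma+p$ and that, for all $u\neq v$ and $q\in[p,1]$, at least $nq^2/20$ vertices $x$ satisfy $E_{ux},E_{vx}\leq q$. This event holds whp, by Lemma \ref{base} and Chernoff's inequality for dyadic values of $q$.

Assume $\cal E$ and let a late edge $e=uv$ appear at time $\sigma+t$. Then $E_e/K\leq t\leq E_e+p$, so $r(e)>2Kp$. Take $q=r(e)/(2K)>p$. If $E_{ux},E_{vx}\leq q$, both $ux$ and $vx$ are present at time $\sigma+p+q<\sigma+t$. The apex of $\tau_e$ is thus drawn from at least $n\,r(e)^2/(80K^2)$ vertices. Moreover, by (\ref{lower}), every edge $e'$ that precedes $e$ has $r(e')\leq 2Kr(e)$.

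The pivot of a triangle in $W$ is its last side to appear. Hence on $\cal E$, given the graph process and the budgets, a triple is a late triangle with probability
\begin{equation}\label{one}
\lesssim\ \frac{1}{n\,r(e')\,r(e'')}
\end{equation}
for any two of its sides $e',e''$. For distinct triples these bounds multiply. Indeed, triples with the same last side exclude one another, and the apexes of different pivots are independent.

The following bookkeeping makes (\ref{one}) easy to apply. A \emph{pattern} has $v$ vertices, $f$ distinct triples, $c$ distinct \emph{charged} pairs, and a forest $F$ formed by some of the charged pairs. A charged pair is either \emph{assigned} to one triple containing it or left unassigned, and each triple receives at most two pairs. A \emph{copy} of the pattern is an injection of its vertices into $[n]$ under which
\begin{itemize}
\item the triples become late triangles,
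\item the unassigned charged pairs become early edges,
\item the charged pairs that become edges of $B$ are exactly those of $F$.
\end{itemize}
The \emph{exponent} of the pattern is
\begin{equation}\label{theta}
\theta:=v-0.32f-0.34c-0.01|F|+0.025\,\xi,\qquad \xi:=\sum_y(\deg_Fy-4)_+ ,
\end{equation}
where $|F|$ is the number of edges of $F$.

\begin{lemma}\label{count}
For a pattern whose size is bounded by an absolute constant, the number $Z$ of copies satisfies $\me[Z\,1_{\cal E}\,|\,{\cal F}_\sigma]\lesssim n^{\theta}$.
\end{lemma}

\proof
Fix an injection with the third property. In (\ref{one}) use the assigned sides of each triple, and bound any other level from below by $p$. For an unassigned pair $e$, the indicator that $e$ is early is $\lesssim p/r(e)$. The levels are independent, so by (\ref{level}) the injection is a copy, and $\cal E$ holds, with probability
$$\lesssim (np^2)^{-f}\prod_{e\ {\rm charged}}\me[\,p/r(e)\,|\,{\cal F}_\sigma]\lesssim n^{-0.32f-0.34(c-|F|)}.$$

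It remains to count the injections that map $F$ into $B$. Root each component of $F$, treating isolated vertices as roots. Specify which vertices go to hubs, and place the vertices starting from the roots. We allow $n$ positions for a root and $D$ for any other vertex. A vertex that goes to a hub has only $\lesssim Dn^{-0.1}$ positions, while each of its children may have $\lesssim Dn^{0.025}$. The correction due to such a vertex $y$ is thus $\lesssim n^{0.025(\deg_Fy-4)}$. So there are $\lesssim n^{v-0.35|F|+0.025\xi}$ injections, and the claim follows.
\qed

\medskip
In particular, whp no pattern of bounded size with $\theta\leq-0.005$ has a copy. The patterns below will be built inside $[n]$, with $F$ always taken to be the set of charged pairs lying in $B$. Each time we have to check that this set is a forest.

\section{Strips and ties}

We fix the absolute constants
$$m:=2\cdot10^7,\qquad \ell:=201(m+1),\qquad k:=3\cdot2^{\ell},\qquad R:=3k.$$

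\paragraph{Strips.}
A \emph{chain} is a sequence of late triangles in which the pivot of each triangle after the first is a non-pivot side of its predecessor. The pivots go back in time, so the triangles are distinct. A \emph{strip} is a chain of $m$ triangles with $m+2$ vertices in total and with no side in $B$.

The graph of a strip is built from an edge by repeatedly joining a new vertex to two old ones. So it has no $K_4$, and its only triangles are the $m$ given ones. Only consecutive triangles share a side, and the triangles containing a given vertex are consecutive.

\begin{lemma}\label{strip}
Whp every chain of $\ell$ triangles contains a strip.
\end{lemma}

\proof
Let the chain be $\tau_1,\dots,\tau_\ell$, with pivots $e_1,\dots,e_\ell$. For $i<\ell$ write the sides of $\tau_i$ as $e_i,e_{i+1},g_i$. Call step $i<\ell$ \emph{fresh} if the apex of $\tau_i$ lies in no earlier triangle of the chain, and let $b$ be the number of other steps. Form a pattern from $\tau_1,\dots,\tau_{\ell-1}$ by assigning $e_{i+1}$ and $g_i$ to $\tau_i$ at every fresh step.

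The pivots are late, so $F$ consists of some of these edges $g_i$. Each of them joins a fresh apex to an older vertex, hence $F$ is a forest. The older end of $g_i$ is the vertex of $e_i\setminus e_{i+1}$, and it can return to a pivot only at a step that is not fresh. The degree of a vertex in $F$ is therefore at most two plus the number of its returns, and $\xi\leq b$.

A fresh step contributes $1-0.32-2\cdot0.34=0$ to the first three terms of (\ref{theta}). Therefore
$$\theta\leq 2-0.32b-0.01|F|+0.025b\leq 2-0.01(b+|F|).$$
By Lemma \ref{count}, whp $b+|F|\leq200$ for every chain. Then at most $200$ of the $\ell-1$ steps fail to be fresh with $g_i\notin B$. Among the others are $m$ consecutive steps, and these form a strip.
\qed

\paragraph{Ties.}
For a vertex $x$, let $L_x$ be the graph on $[n]\setminus\{x\}$ in which $yy'$ is an edge if $xyy'$ is a late triangle. A vertex $y$ of $L_x$ is \emph{grounded} if $xy$ is early. We say that $x$ \emph{links} $u$ and $v$ if, in $L_x$, either they are within distance $R$ of each other, or each is within distance $R$ of a grounded vertex. A triple is \emph{tied} by a vertex $x$ outside it if $x$ links two of its three pairs.

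Suppose that $x$ links $u$ with both $v$ and $w$. According to whether or not one of $u,v,w$ is within distance $R$ of a grounded vertex, we have one of the following.
\begin{itemize}
\item[(I)] Each of $u,v,w$ is within distance $3R$ of a grounded vertex.
\item[(II)] The shortest paths from $v$ and $w$ to $u$ have length at most $R$ and contain no grounded vertex.
\end{itemize}

Ties will be recorded in a pattern by means of \emph{legs}. Suppose that the pattern contains $x$ and $y_0$. Let $y_0,y_1,\dots$ be a simple path in $L_x$ that leads to a grounded vertex or to another vertex of the pattern. Stop at the first $j$ for which
\begin{itemize}
\item[(a)] $j\geq1$ and $y_j$ is in the pattern, or
\item[(b)] (a) fails and $y_j$ is grounded.
\end{itemize}
For $1\leq i\leq j$ add the triple $xy_{i-1}y_i$, and charge and assign to it the pairs $xy_{i-1}$ and $y_{i-1}y_i$. There is one exception: in case (a) the last pair $y_{j-1}y_j$ is not charged or assigned by this leg. In case (b) we also charge $xy_j$, leaving it unassigned.

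The operation is legitimate provided that $xy_0$ is not yet charged and, if $j\geq1$, the triple $xy_0y_1$ is not yet present. Everything else that it adds contains a new vertex. The quantity $v-0.32f-0.34c$ changes by
\begin{equation}\label{leg}
\begin{array}{rcll}
(j-1)-0.32j-0.34(2j-1)&=&-0.66&\text{ in case (a)},\\[2pt]
j-0.32j-0.34(2j+1)&=&-0.34&\text{ in case (b)}.
\end{array}
\end{equation}
The edges $xy_i$ with $i<j$ are late. So the new edges of $F$ lie on the path $y_0\dots y_{j-1}$ in case (a), and on the path $y_0\dots y_jx$ in case (b).

\begin{lemma}\label{tied}
Whp there is no strip all of whose triangles are tied.
\end{lemma}

\proof
Suppose that $\tau_1,\dots,\tau_m$ is such a strip. Assigning to each triangle its two non-pivot sides gives a pattern with $F=\emptyset$ and $\theta=2$. We enlarge the pattern in $401$ rounds, each of which lowers $\theta$ by at least $0.005$. The final pattern has bounded size and $\theta\leq-0.005$, so Lemma \ref{count} will finish the proof.

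A round chooses a triangle $\tau_i$ and a vertex $x$ that ties it, and adds at most three legs. Afterwards $x$, the vertices of $\tau_i$ and all vertices of these legs are called \emph{used}. Every charged pair or side of a triple that is not an edge of the strip has both ends used. In particular, unused vertices are isolated in $F$.

Each round uses at most $7$ vertices of the strip, so at most $2800$ of them are used when a round begins. Two given vertices lie in $\tau_{i-1}\cup\tau_i\cup\tau_{i+1}$ for at most $4$ values of $i$, and $4{2800\choose2}<m-2$. We can therefore choose $i$ with $1<i<m$ so that
\begin{equation}\label{window}
\tau_{i-1}\cup\tau_i\cup\tau_{i+1}\ \text{ contains at most one used vertex.}
\end{equation}
Let $x$ tie $\tau_i=uvw$, linking $u$ with $v$ and with $w$.

\smallskip
{\it Case 1: $x$ is not in the pattern.} Add $x$. Under (I), fix a forest of shortest paths to the grounded set, and follow it to add legs from $u$, $v$ and $w$ in turn. Under (II), fix a tree of shortest paths to $u$ and add legs from $v$ and $w$; both are of type (a). The legs are legitimate, because they follow one oriented forest and each stops on reaching the pattern, so that no vertex is left twice and no pair $xy$ is charged twice. By (\ref{leg}), the quantity $v-0.32f-0.34c$ changes by at most
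$$\max\{1-3\cdot0.34,\ 1-2\cdot0.66\}=-0.02.$$

The new edges of $F$ lie on paths that start at different vertices of $\tau_i$, run through new vertices, and can meet only at $x$. By (\ref{window}), at most one starting vertex was not isolated in $F$. Thus $F$ remains a forest. Also $\xi$ grows by at most one, and only if $|F|$ grows as well. The change of $\theta$ is at most $-0.02-0.01+0.025=-0.005$.

\smallskip
{\it Case 2: $x$ is in the pattern.} We claim that some $y_0\in\tau_i$ is not adjacent to $x$ in the strip and is such that $x$ or $y_0$ is unused. If $x$ is adjacent in the strip to at most one vertex of $\tau_i$, one of the two or more unused vertices of $\tau_i$ will do. Otherwise $x\in\tau_{i-1}\cup\tau_{i+1}$. As the strip has no $K_4$, some $y_0\in\tau_i$ is not adjacent to $x$, and by (\ref{window}) the two are not both used. This proves the claim.

The pair $xy_0$ is thus not charged and lies in no triple of the pattern. Add one leg from $y_0$, along a shortest path to a grounded vertex under (I), or to another vertex of $\tau_i$ under (II). The new edges of $F$ lie on a path from $y_0$ through new vertices, possibly ending at $x$. Since $x$ or $y_0$ was isolated in $F$, no cycle arises. As $\xi$ grows by at most two, the change of $\theta$ is at most $-0.34+0.05$.
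\qed

\section{The terminal complex}

We measure the complexity of a triple by the number of late triangles needed to reduce its boundary to early edges. Work with formal sums modulo $2$, identified with sets. By recursion on the time of appearance, put
$$\Phi(e):=0\ \text{ for early } e,\qquad \Phi(e):=\tau_e+\Phi(e')+\Phi(e'')\ \text{ for late } e,$$
where $e'$ and $e''$ are the other sides of $\tau_e$. For a triple $T$, let $\Phi(T)$ be the sum of $\Phi(e)$ over the three sides of $T$. By induction, the boundary of $\Phi(e)$ equals $e$ plus a sum of early edges. Consequently
\begin{equation}\label{parity}
\text{a late edge lies in an odd number of triangles of }\Phi(T)\ \Longleftrightarrow\ \text{it is a side of }T.
\end{equation}
We need three properties.
\begin{itemize}
\item[(i)] If $T\in W$, then $\Phi(T)=T$ when $T$ is late, and $\Phi(T)=0$ otherwise.
\item[(ii)] The sum of $\Phi(T)$ over the four faces of a tetrahedron is zero.
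\item[(iii)] If $|\Phi(xuv)|\leq R$, then $x$ links $u$ and $v$.
\end{itemize}
The first two are immediate from the definition. For (iii), the triangles of $\Phi(xuv)$ that contain $x$ give a subgraph of $L_x$ with at most $R$ edges. By (\ref{parity}), a vertex that is not grounded has odd degree in this subgraph exactly when it is $u$ or $v$. So the component of $u$ contains $v$ or a grounded vertex, and likewise with $u$ and $v$ exchanged.

The proof of the main result examines the first triple whose complexity crosses a fixed level. This device goes back to Aizenman and Lebowitz \cite{AL}, and was adapted to graphs in \cite{BBM} and to complexes in \cite{LP}.

\begin{theorem}\label{main}
There is an absolute constant $\varepsilon>0$ with the following property. For any weights satisfying (\ref{weights}), the random collapse of the simplex on $n$ vertices is whp stuck in dimension $n-4$, with at least ${n\choose3}-n^{2.4}$ faces of that dimension remaining.
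\end{theorem}

\proof
Assume the conclusions of Lemmas \ref{strip} and \ref{tied}. We show first that
\begin{equation}\label{small}
|\Phi(T)|\leq k\qquad\text{for all } T\in\overline W.
\end{equation}
By (i) this holds on $W$. List the triples of $\overline W\setminus W$ in an order in which they are generated, and suppose that $T^*$ is the first to violate (\ref{small}). By (ii), $k<|\Phi(T^*)|\leq 3k=R$.

Every $\tau\in\Phi(T^*)$ is tied. To see this, let $T$ be the first triple of the list with $\tau\in\Phi(T)$, and consider the tetrahedron that generated $T$. By (ii), one of its other faces $T'$ has $\tau\in\Phi(T')$. The choice of $T$ forces $T'\in W$, and then $T'=\tau$ by (i). Thus the tetrahedron is $\tau\cup\{x\}$ for some $x$. Since $T$ is not later than $T^*$, all four faces have $|\Phi|\leq R$. By (iii), $x$ ties $\tau$.

On the other hand, by (\ref{parity}), the pivot of each $\tau\in\Phi(T^*)$ is a side of $T^*$ or a side of another triangle of $\Phi(T^*)$. In the second case it is a non-pivot side of that triangle, whose pivot appeared later. Iterating, we see that $\tau$ is the end of a chain inside $\Phi(T^*)$ whose first pivot is a side of $T^*$. There are at most three first triangles, and a chain has at most two continuations. So the chains with fewer than $\ell$ triangles reach fewer than $3\cdot2^\ell=k$ triangles, and $\Phi(T^*)$ contains a chain of $\ell$ triangles. This chain contains a strip by Lemma \ref{strip}, and all triangles of the strip are tied, contrary to Lemma \ref{tied}. This proves (\ref{small}).

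By (\ref{small}) and (iii), every triple $xuv\in\overline W$ is such that $x$ links $u$ and $v$. To count such triples, start with the pattern consisting only of the vertices $x,u,v$. If both $u$ and $v$ are within distance $R$ of the grounded set, add legs from $u$ and $v$ along a forest of shortest paths, as in Case 1 above. Otherwise they are joined by a path of length at most $R$ without grounded vertices, which gives one leg of type (a). Either way $F$ is a forest with $\xi=0$, and $\theta\leq3-0.66$ by (\ref{leg}). Lemma \ref{count} and Markov's inequality show that whp $|\overline W|\leq n^{2.4}$. The assertion now follows from (\ref{survive}).
\qed

\medskip
The terminal complex is contractible but not collapsible, since collapses in lower dimensions cannot free a ridge of a top face. The theorem also describes the boundary of the simplex after the removal of one top face, as this is the state of our process after its first step.

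In discrete Morse theory \cite{BL}, a process that is stuck declares a uniformly chosen top face \emph{critical}, deletes it and resumes collapsing. A run on the simplex that never gets stuck leaves a single critical vertex.

\begin{theorem}\label{critical}
Under the assumptions of Theorem \ref{main}, whp none of the first $\lfloor n^{0.01}\rfloor$ deletions of critical faces creates a free ridge. In particular, the run has more than $n^{0.01}$ critical faces of dimension $n-4$.
\end{theorem}

\proof
Apply Case 1 of Lemma \ref{tied} to a pattern consisting only of the three vertices of a tied triple. This gives $\xi=0$ and $\theta\leq2.98$. So whp there are at most $n^{2.985}$ tied triples.

Let $N=\lfloor n^{0.01}\rfloor$, and sample $T_1,\dots,T_N$ without replacement from the triples outside $\overline W$. By Theorem \ref{main} there are $(1-o(1)){n\choose3}$ of these. Hence whp no $T_i$ is tied and no two of them share a pair, so that no two lie in a common tetrahedron.

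Suppose that a tetrahedron has exactly three faces in $\overline W\cup\{T_1,\dots,T_j\}$, for some $j\leq N$. As $\overline W$ is closed, these are one triple $T_i$ and two members of $\overline W$. By (\ref{small}) and (iii), the vertex opposite to $T_i$ then ties $T_i$, a contradiction. So all the sets $\overline W\cup\{T_1,\dots,T_j\}$ are closed. The complements of $T_1,\dots,T_N$ may therefore be taken as the first $N$ critical faces, and the process is still stuck after each deletion.
\qed

\begin{thebibliography}{99}

\bibitem{ABL} K.A. Adiprasito, B. Benedetti and F.H. Lutz, Extremal examples of collapsible complexes and random discrete Morse theory, {\it Discrete Comput. Geom.} 57 (2017), 824--853.

\bibitem{AL} M. Aizenman and J.L. Lebowitz, Metastability effects in bootstrap percolation, {\it J. Phys. A} 21 (1988), 3801--3813.

\bibitem{BBM} J. Balogh, B. Bollob\'as and R. Morris, Graph bootstrap percolation, {\it Random Structures Algorithms} 41 (2012), 413--440.

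\bibitem{BLdunce} B. Benedetti and F.H. Lutz, The dunce hat in a minimal non-extendably collapsible 3-ball, {\it Electronic Geometry Models} No. 2013.10.001 (2013).

\bibitem{BL} B. Benedetti and F.H. Lutz, Random discrete Morse theory and a new library of triangulations, {\it Exp. Math.} 23 (2014), 66--94.

\bibitem{FS} J. Fox and B. Sudakov, Dependent random choice, {\it Random Structures Algorithms} 38 (2011), 68--99.

\bibitem{JLLT} M. Joswig, D. Lofano, F.H. Lutz and M. Tsuruga, Frontiers of sphere recognition in practice, {\it J. Appl. Comput. Topol.} 6 (2022), 503--527.

\bibitem{KPS} D. Kor\'andi, Y. Peled and B. Sudakov, A random triadic process, {\it SIAM J. Discrete Math.} 30 (2016), 1--19.

\bibitem{LN} D. Lofano and A. Newman, The worst way to collapse a simplex, {\it Israel J. Math.} 244 (2021), 625--647; arXiv:1905.07329.

\bibitem{LP} E. Lubetzky and Y. Peled, The threshold for stacked triangulations, {\it Int. Math. Res. Not.} (2023); arXiv:2112.12780.

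\end{thebibliography}

\end{document}
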